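# Short proofs of Dimitrov's theorems on torsion points and the Mahler measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov proved that the averages of $\log|P|$ over the $N$-torsion points of a torus converge to the Mahler measure of $P$. He deduced this from a sub-Liouville bound with a uniformly bounded exceptional set. We prove the convergence directly, by a packing argument that uses Taylor's formula and a resultant. We also prove the sub-Liouville bound with all its uniformity, replacing the Thue–Siegel–Roth construction by one determinant.

## 1. Results

Let $\mu_N$ be the group of $N$-th roots of unity and $\phi$ Euler's function. Let $P\in\mathbb Z[x_1^{\pm1},\dots,x_d^{\pm1}]$ be nonzero. Its Mahler measure $m(P)$ is the mean of $\log|P|$ over $(S^1)^d$, and $h(P)$ is the logarithm of the largest absolute value of a coefficient. Write $|a|$ for the maximum norm of a vector, and put
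$$Z_W=\bigcup_{a\in\mathbb Z^d,\ 0<|a|\le W}\{x\in\mathbb G_m^d: x^a=1\}.$$
This is a finite union of proper torsion cosets. Their number, degrees and orders are bounded in terms of $d$ and $W$.

**Theorem A.** There is $c=c(P)>0$ such that, with effective constants,
$$\frac1{N^d}\sum_{\zeta\in\mu_N^d,\ P(\zeta)\ne0}\log|P(\zeta)|=m(P)+O_P(N^{-c}).$$

**Theorem B.** Suppose every component of $\{P=0\}$ has dense image under every surjective homomorphism $\mathbb G_m^d\to\mathbb G_m^{d-1}$. Let $\varepsilon>0$. There are computable numbers
$$W(d,\deg P),\qquad M(d,\varepsilon,\deg P),\qquad N_0(d,\varepsilon,\deg P,h(P))$$
such that, for $N\ge N_0$, at most $M$ points $\zeta\in\mu_N^d\setminus Z_W$ satisfy $|P(\zeta)|<e^{-\varepsilon\phi(N)}$.

These are Theorems 1 and 4 of Dimitrov [D], in slightly sharper form: the rate in Theorem A is a power of $N$, and $Z_W$ does not depend on $\varepsilon$.

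The convergence has an equivalent dynamical form. For a Noetherian $\mathbb Z^d$-action of finite entropy $h$ by automorphisms of a compact abelian group, the group of $N\mathbb Z^d$-periodic points has $e^{(h+o(1))N^d}$ connected components. Like [D], we quote this equivalence; see [LSW], [S, §21], [LSV, §1] and [Le].

### Previous work

For $d=1$ the convergence is Gelfond's theorem [G]. For atoral $P$ it is due to Lind, Schmidt and Verbitskiy [LSV], and Dimitrov and Habegger [DH] refined that case to Galois orbits with a power saving.

For general $P$ I know of two proofs, both described in [D]:

- One uses an auxiliary polynomial in many blocks of variables, the Laurent–Sarnak theorem on torsion points, and the Koksma–Hlawka inequality.
- The other uses Habegger's o-minimal counting theorem [H] and Ax's theorem.

Cheng [C] recently gave a polylogarithmic count of the torsion points very near one particular curve, using multiplicity estimates and analytic determinants.

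### What is new

The contribution is the proofs, which use only textbook facts.

**Theorem A** is proved in §2, independently of Theorem B. The trivial bound for the number of points of $\mu_N^d$ very near $\{P=0\}$ is $O(N^{d-1})$, and a small power saving suffices. We obtain one by observing that two nearby such points force a directional derivative of $P$ to be small. No auxiliary polynomial or counting theorem is needed. The one-variable case is Gelfond's theorem, which [D] quotes; we include a short proof in §5.

**Theorem B** is proved in §§3–4. One determinant shows that, with boundedly many exceptions, $P$ is tiny at a torsion point only if it is tiny on a whole circle through that point. A pigeonhole argument then locates these circles. This already gives Theorem B with $W$ depending on $P$ and $\varepsilon$. Section 4.2 removes that dependence.

The circles do need a separate argument, because the auxiliary construction of [D, Proposition 3.1] fails as stated in their presence. Take $P=(z_1-2)y+z_2-3$. A nonzero element of $(P(y_1,z),\dots,P(y_m,z))^n$ vanishes to order $n$ at $z=(2,3)$. Partial degrees below $D$ therefore force $n<2D$, whereas that proposition asserts $n\ge mD/C(P)$ for every $m$.

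### Conventions

We write $e(t)=e^{2\pi it}$, coordinatewise for vectors. The *support* of a Laurent polynomial is its set of exponents. It has *degree at most $\delta$* if it is a monomial times a polynomial of degree at most $\delta$. Its *length* is the sum of the absolute values of its coefficients.

A *substitution* is a monomial change of variables from $\mathrm{GL}_d(\mathbb Z)$. It preserves $\mu_N^d$ and Haar measure. We use freely that Newton polytopes add under multiplication. The letter $c$ denotes positive constants that may change.

## 2. Proof of Theorem A

**Lemma 1** (Gelfond; proved in §5). For algebraic $\alpha$ there is $c>0$ such that $-\log|\alpha-\zeta|\le O_\alpha(N^{1-c})$, effectively, for all $\zeta\in\mu_N\setminus\{\alpha\}$.

Let $E\subset\mathbb Z^d$ be finite. Apply the substitution $x_i\mapsto x_ix_d^{q^i}$ $(i<d)$ with $q$ large, and translate $E$. Its points then have distinct last coordinates, lying in some interval $[0,\delta]$ with $\delta\ge1$. Call such an $E$ *normalized*.

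Write $x=(x',x_d)\in(S^1)^d$. If $Q\neq 0$ has integer coefficients and normalized support, the leading coefficient of $Q(x',\cdot)$ has modulus at least $1$. Factoring this polynomial gives
$$|Q(x)|\le\eta<1\ \Longrightarrow\ x_d\text{ is within }\eta^{1/\delta}\text{ of one of the at most }\delta\text{ roots of }Q(x',\cdot).\tag{1}$$
This proves the following lemma.

**Lemma 2.** For each finite $E\subset\mathbb Z^d$ there is $\gamma\in(0,1]$ with the following property. For every nonzero integer Laurent polynomial $Q$ supported in $E$, the set $\{|Q|\le\eta\}\subset(S^1)^d$ has measure $O_E(\eta^\gamma)$ and contains $O_E(N^d\eta^\gamma+N^{d-1})$ points of $\mu_N^d$.

The key step improves the term $N^{d-1}$. It is in the spirit of Jarník's bound for lattice points on convex curves [J].

**Proposition 3.** Let $d\ge2$. Suppose $P$ is irreducible over $\mathbb Q$ and its support lies in no affine hyperplane. Then for some $\delta,c>0$ the set
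$$S=\{\zeta\in\mu_N^d:|P(\zeta)|\le N^{-\delta}\}$$
has $O(N^{d-1-c})$ elements.

*Proof.* Normalize the support of $P=\sum p_sx^s$ so that its least and greatest last coordinates are $0$ and $\delta$. There are at least three terms, so $\delta\ge2$. By (1), $S$ has $O(1)$ points above each $\zeta'\in\mu_N^{d-1}$.

For $v\in\mathbb Z^d\setminus\{0\}$ put $P_v=\sum\langle v,s\rangle p_sx^s$. Taylor's formula gives
$$P(\zeta e(v/N))=P(\zeta)+\frac{2\pi i}{N}P_v(\zeta)+O(|v|^2/N^2).\tag{2}$$

If $P$ divided $P_v$, the quotient would be constant, by comparing Newton polytopes. The support of $P$ would then lie in a hyperplane. So $P$ and $P_v$ are coprime, and their resultant in $x_d$, formed with formal degrees $\delta,\delta$, is a nonzero integer Laurent polynomial $R_v(x')$.

The support of $R_v$ lies in a finite set independent of $v$. Moreover $R_v=U_vP+V_vP_v$, with $U_v,V_v=O(|v|^\delta)$ on $(S^1)^d$. Applying Lemma 2 to $R_v$, in $d-1$ variables, gives
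$$\#\{\zeta\in S:|P_v(\zeta)|\le\eta\}\ll N^{d-1}(|v|^\delta\eta)^\gamma\qquad(\eta\ge1/N).\tag{3}$$

Let $N$ be large and let $1\le K\le N^{1/2}$ be an integer. Remove two kinds of points from $S$.

- Remove $\zeta$ if $\zeta e(v/N)\in S$ for some $0<|v|\le K$. Then $P_v(\zeta)\ll K^2/N$ by (2). By (3), there are $O(N^{d-1}K^d(K^{\delta+2}/N)^\gamma)$ such points.
- Remove $\zeta$ if $|\partial P/\partial x_d(\zeta)|\le K^{-1/2}$. By (3) with $v=(0,\dots,0,1)$, there are $O(N^{d-1}K^{-\gamma/2})$ such points.

Let $S'$ be what remains. The $K^d|S'|$ points
$$\xi=\zeta e(v/N),\qquad \zeta\in S',\quad v\in\{1,\dots,K\}^d,$$
are distinct. Each satisfies $|P(\xi)|\ll K/N$ and $|\partial P/\partial x_d(\xi)|\gg K^{-1/2}$.

For a polynomial $f$ with roots $\alpha_i$ we have $f'(z)/f(z)=\sum1/(z-\alpha_i)$. So $\xi_d$ is within $O(K^{3/2}/N)$ of a root of $P(\xi',\cdot)$. Hence $K^d|S'|\ll N^{d-1}K^{3/2}$, and since $d\ge2$,
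$$|S'|\ll N^{d-1}K^{-1/2}.$$
Taking $K$ to be a small power of $N$, rounded down, completes the proof. ∎

*Proof of Theorem A.* The function $f=\log\max(|P|,N^{-1/2})$ has Lipschitz constant $O(N^{1/2})$. Its mean over $\mu_N^d$ is therefore $\int f+O(N^{-1/2})$. By Lemma 2,
$$\int f-m(P)=\int_0^{N^{-1/2}}\operatorname{vol}\{|P|\le\eta\}\,\frac{d\eta}{\eta}\ll N^{-c}.$$
Also by Lemma 2, $f$ differs from $\log|P|$ at only $O(N^{d-c})$ points of $\mu_N^d$. Terms of size $O(\log N)$ at these points are negligible. So it suffices to find $b>0$ with
$$\sum_{\zeta\in\mu_N^d,\ 0<|P(\zeta)|\le N^{-b}}\log\frac1{|P(\zeta)|}\ll N^{d-c}.\tag{4}$$

If (4) holds for $P_1$ and $P_2$, then it holds for $P_1P_2$ with twice the larger $b$, because $|P_1P_2|\ge\min(|P_1|,|P_2|)^2$. It is trivial for integer multiples of monomials. So we may assume $P$ is irreducible. If its support lies in a hyperplane, a substitution and division by a monomial remove one variable. Two cases remain.

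If $d=1$, take $b=\delta$ as in (1). The sum has $O(1)$ terms, and each is $O(N^{1-c})$ by Lemma 1.

If $d\ge2$ and the support lies in no hyperplane, Proposition 3 gives a $b$ for which the sum has $O(N^{d-1-c})$ terms. Each term is $O(N)$, because $P(\zeta)$ is a nonzero algebraic integer with at most $N$ conjugates, all bounded by the length of $P$.

This proves (4). All the constants are effective. ∎

## 3. Proof of Theorem B

We need a weak form of Mann's theorem [M].

**Lemma 4.** All torsion zeros of a nonzero $G\in\mathbb Q[x_1^{\pm1},\dots,x_d^{\pm1}]$ of degree at most $D$ lie in $Z_W$, for a computable $W=W(d,D)$.

*Proof.* Write $G=\sum_{i=1}^kg_ix^{s_i}$ with $|g_1|$ maximal. Suppose $G(\zeta)=0$, and let $q_i$ be the order of $\zeta^{s_i-s_1}$. The mean of the conjugates of a root of unity of order $q$ is $0$ or $\pm1/\phi(q)$. Averaging the conjugates of $\zeta^{-s_1}G(\zeta)$ therefore gives
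$$|g_1|\le\sum_{i>1}|g_i|/\phi(q_i).$$
So $\phi(q_i)<k$ for some $i>1$. This bounds $q_i$, and $\zeta^{q_i(s_i-s_1)}=1$. ∎

For a complex Laurent polynomial $Q$ and $\zeta\in(S^1)^d$, put
$$Q^*(\zeta)=\inf_{v\in\mathbb Z^d\setminus\{0\}}\ \max_{|t|=1}|Q(\zeta_1t^{v_1},\dots,\zeta_dt^{v_d})|.$$

**Proposition 5.** There are computable $M,N_1$, depending only on $d,\delta,\varepsilon$, with the following property. For every complex $Q$ of degree at most $\delta$ and every $N\ge N_1$, the set
$$S=\{\zeta\in\mu_N^d:|Q(\zeta)|<e^{-\varepsilon\phi(N)}Q^*(\zeta)\}$$
has at most $M$ elements.

*Proof.* We use an interpolation determinant, in the sense of Laurent [La]. Constants depend only on $d,\delta,\varepsilon$. We may assume that $\delta\ge1$ and that $Q$ is a polynomial with maximum modulus $1$ on $(S^1)^d$. Then $|Q|<e^{-\varepsilon\phi(N)}$ on $S$.

Choose an integer $j$ so large that $L=(2j\delta)^d$ satisfies
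$$2^{-d}j\varepsilon\ge1+\log L.$$
Let $V$ be the $L$-dimensional space of polynomials with all partial degrees below $2j\delta$. Declare its monomials $x^s$ orthonormal. For $\zeta^{(1)},\dots,\zeta^{(L)}\in S$, let
$$\Delta=\det\big((\zeta^{(i)})^s\big)_{i,s}\in\mathbb Z[\mu_N].$$
Every conjugate of $\Delta$ has modulus at most $L^L$.

The multiples of $Q^j$ in $V$ form a subspace of dimension at least $(j\delta)^d=2^{-d}L$. Extend an orthonormal basis of this subspace to one of $V$. Computing the determinant in the new basis does not change $|\Delta|$.

If $Q^jg$ has norm $1$, then $g$ has bounded coefficients. Indeed, $e^{m(\cdot)}$ is multiplicative and, in bounded degree, comparable to any norm. So at least $2^{-d}L$ columns are $O(e^{-j\varepsilon\phi(N)})$, and the others are $O(1)$. It follows that
$$|\operatorname{Norm}_{\mathbb Q(\mu_N)/\mathbb Q}\Delta|\ll e^{-2^{-d}Lj\varepsilon\phi(N)}L^{L\phi(N)}\le e^{-L\phi(N)}.$$
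Thus $\Delta=0$ for large $N$.

As a polynomial in $dL$ variables, the determinant is nonzero and has integer coefficients. By Lemma 4, every $L$-tuple in $S$ satisfies a relation $\prod_i(\zeta^{(i)})^{a_i}=1$ with $0<\max|a_i|\le W_1$, for a constant $W_1$.

Take a longest sequence in $S$, possibly empty, that satisfies no such relation. It has fewer than $L$ terms, and appending any point of $S$ creates a relation involving that point. Hence $S$ is covered by boundedly many sets $\{x^a=\xi\}$, with $0<|a|\le W_1$ and $\xi$ a root of unity. Splitting these into components, we may take each $a$ primitive.

A substitution from a finite list turns such a set into $\{x_d=\xi\}$. If $d=1$, this is one point. If $d>1$, then $Q_1=Q(\cdot,\xi)$ has bounded degree and $Q_1^*(\zeta')\ge Q^*(\zeta',\xi)$. Induction on $d$ finishes the proof. ∎

To bound $P^*$ from below we use the following result, proved in §4.

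**Proposition 6.** There is a computable $W=W(d,\delta)$ with the following property. Let $A_1,\dots,A_k\in\mathbb Q[x_1^{\pm1},\dots,x_d^{\pm1}]$ have degree at most $\delta$ and no common factor. For $N$ beyond a bound computable from the $A_i$ and $\varepsilon$,
$$\max_i|A_i(\zeta)|\ge e^{-\varepsilon\phi(N)}\qquad\text{for all }\zeta\in\mu_N^d\setminus Z_W.$$

*Proof of Theorem B.* For $v\ne0$ write
$$P(x_1t^{v_1},\dots,x_dt^{v_d})=\sum_iA_{v,i}(x)\,t^i.$$
The $A_{v,i}$ partition the terms of $P$. So, up to indexing, only finitely many families occur as $v$ varies.

A common factor of one family would be a factor of $P$ supported in a hyperplane orthogonal to $v$. Its zero set would be invariant under the subtorus $\{(t^{v_1},\dots,t^{v_d})\}$, and so would not have dense image in the quotient torus. The hypothesis excludes this.

By Cauchy's inequality and Proposition 6, for large $N$ and $\zeta\in\mu_N^d\setminus Z_W$,
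$$P^*(\zeta)\ge\min_v\max_i|A_{v,i}(\zeta)|\ge e^{-\varepsilon\phi(N)/2}.$$
Now apply Proposition 5 with $\varepsilon/2$.

The threshold for $N$ is computable from $P$ and $\varepsilon$. Up to monomial factors, only finitely many $P$ have bounded degree and height. So $N_0$ has the stated form. ∎

## 4. Proof of Proposition 6

We use the following observation twice.

$(*)$ *If Laurent polynomials $A_i$ over $\overline{\mathbb Q}$ have no common factor, their ideal contains two coprime polynomials $A,B$ with integer coefficients. If the $A_i$ are rational of degree at most $\delta$, we can take $A,B$ of degree at most $\delta$.*

To see this, discard zeros and make each $A_i$ a polynomial divisible by no variable. In the rational case, take $A_1$ and a generic integer combination of the $A_i$. In general, let $A$ be the norm of $A_1$ down to $\mathbb Q$, and let $B$ be the norm of a combination coprime to $A$. Then clear denominators.

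### 4.1. The bound without uniformity

Estimates of the following kind are obtained by other methods in [LSV] and [DH].

**Lemma 7.** Let $A_i\in\overline{\mathbb Q}[u_1^{\pm1},\dots,u_r^{\pm1}]$ be finitely many Laurent polynomials with no common factor. There are $W',N'$, computable from the $A_i$ and $\varepsilon$, such that $\max_i|A_i(\zeta)|\ge e^{-\varepsilon\phi(N)}$ for $N\ge N'$ and $\zeta\in\mu_N^r\setminus Z_{W'}$.

*Proof.* This is clear if the $A_i$ generate the unit ideal, as they do when $r\le1$. Otherwise take $A,B$ from $(*)$. After a linear change of variables over $\mathbb Z$, from $u$ to $w$, we have
$$A=aw_r^p+\cdots,\qquad R:=\operatorname{Res}_{w_r}(A,B)=bw_{r-1}^q+\cdots,$$
where $p,q$ are the total degrees and $a,b$ are nonzero integers. Give $w_r$ weight $3$, $w_{r-1}$ weight $2$, and the other variables weight $1$. In each polynomial, the omitted terms have smaller weight than the displayed one.

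Let $j$ be large and $D=j^4$. Consider the $2^{D^r}$ polynomials in $u$ with coefficients in $\{0,1\}$ and partial degrees below $D$. In the variables $w$ they have weight at most $3rD$ and length $e^{O(D)}$.

Reduce them modulo $(A^j,R^j)$ by eliminating $w_r^{pj}$ and $w_{r-1}^{qj}$, in rounds that treat every reducible term once. Each round lowers the weight of these terms and multiplies the length by at most $e^{O(j)}$. There are at most $3rD$ rounds.

The remainders are thus supported on a common set of $O(j^2D^{r-2})$ monomials. Their coefficients lie in $(ab)^{-3rjD}\mathbb Z$ and have size at most $e^{O(jD)}$. So there are at most $\exp O(j^3D^{r-1})<2^{D^r}$ remainders.

Two remainders coincide. This gives a nonzero $G\in(A^j,R^j)$ whose coefficients in $u$ are $0,\pm1$ and whose length is at most $j^{4r}$. Fix $j$ so large that also $j\varepsilon>4r\log j$.

If all $|A_i(\zeta)|<e^{-\varepsilon\phi(N)}$, the norm of the algebraic integer $G(\zeta)$ is $O\big((e^{-j\varepsilon}j^{4r})^{\phi(N)}\big)$. So $G(\zeta)=0$ for large $N$, and Lemma 4 applies. ∎

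### 4.2. Uniformity

After a substitution, a torsion coset $H$ has the form $\{\xi\}\times\mathbb G_m^r$ with $\xi$ torsion. Let $u_1,\dots,u_r$ be its coordinates. A *binomial* is a unit times $u^t-\alpha$, with $t\ne0$ and $\alpha\ne0$.

The next lemma is close to the structure theorem of Bombieri, Masser and Zannier [BMZ]. We prove it directly. Step 1 is the Wronskian argument of Brownawell and Masser [BM].

**Lemma 8.** There is a computable $W=W(d,\delta)$ with the following property. Let the $A_i$ be as in Proposition 6, and let $H\not\subset Z_W$ be a torsion coset. Then the $A_i|_H$ are not all zero, and each of their common irreducible factors over $\mathbb C$ is a binomial.

*Proof.* Constants depend only on $d,\delta$. We may assume that all supports lie in $E=\{0,\dots,\delta\}^d$.

Torsion points are Zariski dense in $H$, so one of them lies outside $Z_W$. By Lemma 4, taking $W$ large ensures that no nonzero rational Laurent polynomial of a prescribed bounded degree vanishes on $H$. In particular, the $A_i|_H$ are not all zero.

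Suppose $F(u)$ is a common irreducible factor that is not a binomial. Multiply it by a monomial so that its constant term is nonzero. Let $\mathcal K$ be the function field of $\{F=0\}\subset H$. No $u^t$ with $t\ne0$ is constant in $\mathcal K$, since all irreducible factors of $u^t-\alpha$ are binomials.

View $\mathcal K$ as a function field in one variable over a subfield containing $\mathbb C$, chosen so that some monomial of $F$ is transcendental over that subfield. Let $\nu$ run over its valuations, normalized so that $\sum_\nu\nu(f)=0$ for $f\neq0$. Put
$$h_\nu=-\min_{t\in\operatorname{supp}F}\nu(u^t)\ge0,\qquad h=\sum_\nu h_\nu.$$
A transcendental monomial has a pole, so $0<h<\infty$.

*Step 1. If $x^{s_0},\dots,x^{s_l}$, with $s_i\in E$, form a minimal $\mathbb C$-linearly dependent family in $\mathcal K$, then*
$$\sum_\nu|\nu(x^{s_i-s_0})|\ll h.\tag{5}$$

Say $u_1$ occurs in $F$, and put $\theta_b=u_b\,\partial/\partial u_b$. The derivations
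$$\partial_b=(\theta_1F)\theta_b-(\theta_bF)\theta_1\qquad(2\le b\le r)$$
kill $F$, so they act on $\mathcal K$. Since $F\nmid\theta_1F$, they are nonzero multiples of the partial derivatives for the transcendence basis $u_2,\dots,u_r$. Their common kernel is therefore $\mathbb C$.

For a word $\mathcal D$ of length $k$ in the $\partial_b$, the quotient $\mathcal Dx^s/x^s$ is a form of degree $k$ in the monomials of $F$, with complex coefficients. By the Wronskian criterion for linear independence, there are $l$ words of length less than $l$ for which the $l\times(l+1)$ matrix $(\mathcal Dx^{s_i}/x^{s_i})$ has rank $l$.

If $\sum c_ix^{s_i}=0$ is the linear relation, the vector $(c_ix^{s_i})_i$ spans the kernel of this matrix. Cramer's rule gives $x^{s_i-s_0}=U/U'$, where $U,U'\in\mathcal K^\times$ are forms of the same degree $\kappa\le l^2$ in the monomials of $F$.

The numbers $\nu(U)+\kappa h_\nu$ are nonnegative and sum to $\kappa h$. The same holds for $U'$. So the left side of (5) is at most $2\kappa h$.

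*Step 2. Passing to a sublattice.* Let $\Lambda\subset\mathbb Z^d$ be generated by all the differences $s_i-s_0$ arising in Step 1. There are only finitely many possible generating sets. For each, fix a basis of $\Lambda$, and let $y_1,\dots,y_n$ be the corresponding monomials in $x$. By (5), the numbers $\lambda_\nu=\max_i|\nu(y_i)|$ satisfy
$$\sum_\nu\lambda_\nu\ll h.\tag{6}$$

Every linear relation is a sum of minimal ones, and each minimal one is supported in a single coset of $\Lambda$. Hence the part of any $A_i$ supported in a given coset of $\Lambda$ vanishes in $\mathcal K$.

After division by monomials, these parts are rational Laurent polynomials in $y$ of bounded degree. They have no common factor, since such a factor would divide every $A_i$. Their ideal is proper, so $n\ge2$. By $(*)$, there are coprime $A,B\in\mathbb Z[y]$, of bounded degrees $p,q$, that vanish in $\mathcal K$.

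*Step 3. A thin multiple of $F$.* Put $\beta(T)=\binom{T+n}{n}$. The common multiples of $A$ and $B$ are the multiples of $AB$. So, for large $T$, the monomials in $y$ of degree at most $T$ span a $\mathbb Q$-subspace of $\mathcal K$ of dimension at most
$$\beta(T)-\beta(T-p)-\beta(T-q)+\beta(T-p-q)\ll T^{n-2}.$$

Take $T=D^2$ and fix $\nu$. These monomials have valuations in $[-D^2\lambda_\nu,D^2\lambda_\nu]$. Cut this interval into $D^3$ equal pieces. One piece receives $\gg D^{2n-3}$ monomials, while their span has dimension $O(D^{2n-4})$.

So, for a large constant $D$, there is a nonzero $G\in\mathbb Q[y]$ of degree at most $D^2$ that vanishes in $\mathcal K$, and on whose monomials $\nu$ varies by at most $2\lambda_\nu/D$.

Choose $W$ large in terms of $D$. Then $G|_H$ is a nonzero multiple of $F$. Since Newton polytopes add, the linear form $t\mapsto\nu(u^t)$ varies by at most $2\lambda_\nu/D$ on the support of $F$. That support contains $0$, so $h_\nu\le2\lambda_\nu/D$.

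Summing over $\nu$ and using (6) gives $h\ll h/D$. This is a contradiction once $D$ is large in terms of $d$ and $\delta$. ∎

*Proof of Proposition 6.* Take $W$ from Lemma 8. Call $\zeta\in\mu_N^d\setminus Z_W$ *bad* if all $|A_i(\zeta)|<e^{-\varepsilon\phi(N)}$. We show by induction on dimension that each torsion coset $H$ contains no bad point for $N$ large. The case $H=\mathbb G_m^d$ is the proposition.

We may assume $H\not\subset Z_W$. By Lemma 8, $A_i|_H=FA_i'$ over $\overline{\mathbb Q}$, where $F$ is a possibly empty product of binomials and the $A_i'$ have no common factor. Let $\zeta\in H$ be bad, with $N$ large.

- If $F(\zeta)=0$, then $\zeta$ lies on a factor $u^t-\alpha$ of $F$ with $\alpha$ a root of unity.
- If $F(\zeta)\ne0$, Lemma 1 gives $|F(\zeta)|\ge e^{-\varepsilon\phi(N)/2}$, because $N^{1-c}=o(\phi(N))$. Lemma 7, applied to the $A_i'$ with $\varepsilon/2$, then puts $\zeta$ in a set $Z_{W'}$ of $H$.

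In both cases $\zeta$ lies in one of finitely many torsion cosets of smaller dimension. These are computable and independent of $N$, and there are none if $\dim H=0$. The induction hypothesis applies to each of them. ∎

## 5. Proof of Gelfond's lemma

This is a stripped-down form of Laurent's determinant for two logarithms [La], with Feldman's binomial polynomials.

We may assume that $|\alpha|=1$, that $\alpha\ne1$, and that $\zeta=e(a/N)$ has exact order $N$, with $0<a<N$ and $N$ large. Let $n=\deg\alpha$ and $K=\lceil N^{1-1/(8n)}\rceil$, so that $6K<N$. For $0\le s\le6K$, let $m_s\in[0,N)$ be the residue of $sa$ modulo $N$. These residues are distinct.

Consider the matrix with rows indexed by $s$ and with the $3K$ columns
$$\binom{m_s}{k}\quad(0\le k<2K),\qquad\binom{m_s}{k}\alpha^s\quad(0\le k<K).$$

*The columns are independent.* Suppose $p(m_s)=q(m_s)\alpha^s$ for all $s$, with $\deg p<2K$ and $\deg q<K$. The difference $m_{s+1}-m_s$ is always $a$ or $a-N$, so one value $b$ occurs at least $3K$ times. The polynomial
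$$p(X+b)q(X)-\alpha\,p(X)q(X+b)$$
then has at least $3K$ roots, so it is zero. Since $\alpha\ne1$, comparing leading coefficients gives $pq=0$, and hence $p=q=0$.

*Lower bound.* Let $\Delta$ be a nonzero maximal minor. The binomial coefficients are at most $B=(eN/2K)^{2K}$. So $\Delta$ is an integer polynomial in $\alpha$ of degree at most $6K^2$ and length at most $L=(3KB)^{3K}$. Liouville's inequality gives
$$|\Delta|\ge L^{1-n}e^{-O(K^2)}.$$

*Upper bound.* Let $\tau(X)$ be the Taylor polynomial of $e(X/N)$ at $0$ of degree $K-1$. Since $\zeta^s=e(m_s/N)$,
$$|\alpha^s-\tau(m_s)|\le\rho:=6K|\alpha-\zeta|+(2\pi)^K/K!.$$
For $k<K$, the column $\binom{m_s}{k}\tau(m_s)$ is a combination of the first $2K$ columns. Subtracting these from the last $K$ columns gives $|\Delta|\le L\rho^K$.

Comparing the two bounds,
$$\log\rho\ge-3n\log(3KB)-O(K)\ge-\tfrac34K\log N-O(K).$$
On the other hand, $\log\big((2\pi)^K/K!\big)\le-\tfrac78K\log N+O(K)$. For large $N$ it follows that $6K|\alpha-\zeta|\ge\rho/2$. Therefore $-\log|\alpha-\zeta|\le K\log N\ll N^{1-c}$. ∎

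## References

[BM] W. D. Brownawell and D. W. Masser, *Vanishing sums in function fields*, Math. Proc. Cambridge Philos. Soc. 100 (1986).

[BMZ] E. Bombieri, D. Masser and U. Zannier, *Anomalous subvarieties—structure theorems and applications*, Int. Math. Res. Not. (2007).

[C] Q. Cheng, *Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation*, arXiv:2610.27231.

[D] V. Dimitrov, *Convergence to the Mahler measure and the distribution of periodic points for algebraic Noetherian $\mathbb Z^d$-actions*, arXiv:1611.04664. Numbering refers to the November 2016 text.

[DH] V. Dimitrov and P. Habegger, *Galois orbits of torsion points near atoral sets*, Algebra & Number Theory 18 (2024).

[G] A. O. Gelfond, *Transcendental and Algebraic Numbers*, Dover, 1960.

[H] P. Habegger, *Diophantine approximations on definable sets*, Selecta Math. 24 (2018).

[J] V. Jarník, *Über die Gitterpunkte auf konvexen Kurven*, Math. Z. 24 (1926).

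[La] M. Laurent, *Linear forms in two logarithms and interpolation determinants*, Acta Arith. 66 (1994).

[Le] T. Le, *Homology torsion growth and Mahler measure*, Comment. Math. Helv. 89 (2014).

[LSV] D. Lind, K. Schmidt and E. Verbitskiy, *Homoclinic points, atoral polynomials, and periodic points of algebraic $\mathbb Z^d$-actions*, Ergodic Theory Dynam. Systems 33 (2013).

[LSW] D. Lind, K. Schmidt and T. Ward, *Mahler measure and entropy for commuting automorphisms of compact groups*, Invent. Math. 101 (1990).

[M] H. B. Mann, *On linear relations between roots of unity*, Mathematika 12 (1965).

[S] K. Schmidt, *Dynamical Systems of Algebraic Origin*, Birkhäuser, 1995.
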